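\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Tr}{\operatorname{T}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\branch}{\mathcal{B}}
\newcommand{\fintree}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Trees of $p$-adic definable sets via field embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The balls which meet a definable subset of $\Zp^n$ form a tree.
Halupczok conjectured that for a set of dimension $d$, this tree belongs
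to an explicit combinatorial class, the trees of level $d$. He proved
this for curves and for subsets of the plane, and later for large $p$.
We give a short proof which covers all dimensions and all primes at
once. It replaces Puiseux series and stratifications by field embeddings
close to the identity, which are constructed using Hensel's lemma.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $X \subset \Qp^n$ be definable in the language of fields. The
reductions of $X \cap \Zp^n$ modulo $1, p, p^2, \dots$ are the layers of
a tree $\Tr(X)$. By a theorem of Denef \cite{Den:rat}, the sizes of these
layers have a rational generating series. Halupczok \cite{Hal:trees}
proposed a description of the tree itself, in terms of \emph{trees of
level $d$}. Roughly, such a tree has a skeleton with finitely many
branch points, and away from the skeleton it consists of products of
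$\Tr(\Zp)$ with trees of level $d-1$, whose lengths depend linearly on
the depth at which they are attached. We prove the following statement,
which is Conjecture~1.1 of \cite{Hal:trees}.

\begin{thm}\label{thm:main}
Let $p$ be any prime, let $d \in \bbN$, and let $X \subset \Qp^n$ be a
definable set of dimension at most $d$. Then $\Tr(X)$ is a tree of
level $d$.
\end{thm}

The main theorems of \cite{Hal:trees} (Theorems~1.5 and 1.6 there) are
the cases $n = 2$ and $d \le 1$. Their proofs combine cell decomposition,
estimates for Puiseux series on ``garlands'' of balls and, in the planar
case, a detailed analysis of families of subsets of the line. In
\cite{Hal:whit}, Halupczok obtained the statement in every dimension for
$p$ large with respect to the formula defining $X$. That proof goes
through the existence of t-stratifications in residue characteristic
$0$, which in turn rests on a Jacobian property in several variables. I
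know of no earlier proof for all $p$.

The argument below needs none of these tools, and it uses no result of
\cite{Hal:trees} or \cite{Hal:whit}. What we quote is quantifier
elimination, basic dimension theory and the existence of spherically
complete models; the precise statements are in
Subsection~\ref{subsect:facts}.

A scheme $V$ of finite type over $\Zp$ also has a tree $\Tr(V)$, whose
layers are the images of $V(\Zp)$ in the sets $V(\bbZ/p^\lambda\bbZ)$.
The first part of the next corollary is Conjecture~1.3 of
\cite{Hal:trees}. The second part is Theorem~1.4 there; it is easy, and
we include it for completeness.

\begin{cor}\label{cor:scheme}
Let $V$ be a non-empty scheme of finite type over $\Zp$. Then $\Tr(V)$ is
of level $\dim V$. If the generic fiber of $V$ is smooth at all points of
$V(\Zp)$, then $\Tr(V)$ is obtained from a finite tree by attaching to
each leaf a tree $\Tr(\Zp^e)$, for some $e \le \dim V$ depending on the
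leaf.
\end{cor}

Conversely, every leafless tree of level $d$ comes from a definable set
of dimension at most $d$ \cite[Theorem~1.2]{Hal:trees}. We neither use
nor reprove this.

Several ingredients of our proof are borrowed. The product criterion
(Lemma~\ref{lem:product}) is Lemma~3.2 of \cite{Hal:trees}, and the way
we subdivide skeletons in Lemma~\ref{lem:assemble} follows
Subsection~4.2 of that article. From \cite{Hal:whit} comes the plan of
finding a finite set away from which $X$ is trivial in one direction,
using invariants of slices supplied by induction. Spherically complete
models are used in a related setting in \cite{BWH:sph,BWH:riso}.
Lemma~\ref{lem:cancel} is a form of Flenner's lemma on collisions
\cite[Section~3]{Fle}, whose method goes back to Cohen \cite{Coh}.
Proposition~\ref{prop:extend} is a relative of the embedding lemmas of
Basarab \cite{Bas} and Kuhlmann \cite{Kuh}, and is close in spirit to
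Hensel minimality \cite{CHR}. What shortens the proof is the use of such
embeddings to move points (Proposition~\ref{prop:flat}).

\medskip

Section~\ref{sect:notation} contains notation and the quoted facts. In
Section~\ref{sect:level}, we recall the trees of level $d$ and prove two
combinatorial lemmas. Section~\ref{sect:proof} begins with an outline of
the main argument and then carries it out. Section~\ref{sect:open}
mentions some remaining questions.

\section{Notation}
\label{sect:notation}

\subsection{Model theory of \texorpdfstring{$\Qp$ and $\Gamma$}{Qp and the value group}}
\label{subsect:facts}

We regard $\Qp$ as a two-sorted structure, with value group
$\Gamma = \bbZ$ and valuation $v$. Definable sets may involve parameters
and both sorts, and $0 \in \bbN$. For a tuple $x$, put
$v(x) := \min_i v(x_i)$ and $\pi_i(x) := x_i$. The \emph{ball of radius
$\lambda$} around $a$ is $B(a,\lambda) := \{x \mid v(x-a) \ge \lambda\}$.
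An elementary extension $K$ of $\Qp$ has value group $\Gamma_K$ and
valuation ring $K^\circ$. We write $\alpha \gg \beta$ if
$\alpha > \beta + k$ for all $k \in \bbN$. An integer-valued function on
a subset of $\Gamma^m$ is \emph{linear} if it is given by an affine
function with rational coefficients.

We use the following classical facts.

\begin{enumerate}
\item[(F1)] \emph{Elimination of field quantifiers} \cite{Pas,Bel}.
The maps $\ac_k\colon x \mapsto p^{-v(x)}x \bmod p^k$ on $\Qp^\times$
are definable \cite[Lemma~2.1]{Den:cell}. Every formula in field
variables $x$ and $\Gamma$-variables $\kappa$ is equivalent to a boolean
combination of conditions $f(x) = 0$, conditions $\ac_k(f(x)) = \xi$,
and Presburger conditions on $\kappa$ and finitely many values
$v(f(x))$. Here the $f$ are polynomials over $\Qp$.

\item[(F2)] \emph{Presburger sets} (see \cite{Clu}).
Definable subsets of $\Gamma^m$ are boolean combinations of linear
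inequalities and congruences. A definable function from such a set to
$\Gamma$ is linear on each part of a finite definable partition.

\item[(F3)] \emph{Dimension} \cite{SD,vdD}.
The dimension of a definable subset of $\Qp^n$ is that of its Zariski
closure (and $\dim\emptyset = -\infty$). In a definable family $(X_s)$,
the condition $\dim X_s < d$ is definable, and the finite members have
bounded cardinality.

\item[(F4)] \emph{Spherically complete models}.
Every $K \succ \Qp$ has an elementary extension in which every chain of
balls has a common point. Indeed, a maximal immediate extension of $K$
has this property and is henselian \cite{Kap}, so it is $p$-adically
closed; and the theory of $p$-adically closed fields is model complete
\cite{PR}.
\end{enumerate}

Note the following consequence of (F1). Given a definable set
$R \subset S \times \Gamma^r$, there are a definable map
$\gamma\colon S \to \Gamma^m$ and a definable $P \subset \Gamma^{m+r}$
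such that
\begin{equation}\label{eq:factor}
(s,\kappa) \in R \iff (\gamma(s),\kappa) \in P .
\end{equation}
Namely, let $\gamma(s)$ list the $\Gamma$-coordinates of $s$, the values
$v(f(s))$ occurring in (F1) (with $\infty$ replaced by $0$), and the truth
values of the conditions of the first two kinds. Clearly one $\gamma$
can serve finitely many sets $R$.

\subsection{Trees}

Trees are rooted or empty, and the root has depth $0$. The nodes of a
product of two trees are the pairs of nodes of equal depth.
\emph{Attaching} a tree to a node means identifying its root with that
node.

For a ball $B$ and a set $X$, the balls $B' \subset B$ which meet $X$
form a tree $\Tr_B(X)$ under inclusion, and $\Tr(X) = \Tr_{\Zp^n}(X)$.
(The radius is part of the datum of a ball, so that $\Tr(\Zp^0)$ is an
infinite path.) These trees have no leaves, and they are unchanged if
$X$ is replaced by its closure.

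\section{Trees of level \texorpdfstring{$d$}{d}}
\label{sect:level}

\subsection{The definition}

We recall the notion from \cite[Subsection~4.1]{Hal:trees}, in its
restrictive form. A \emph{tree on $M$}, for $M \subset \Gamma^m$
definable, assigns a tree $\tree(\kappa)$ to each $\kappa \in M$.

\begin{defn}
A tree \emph{of level $0$} on $M$ is specified by a finite, possibly
empty tree, whose nodes and edges are called \emph{joints} and
\emph{bones}, and by a length for each bone. This length is a positive
linear function on $M$; for a bone ending in a leaf, it may also be
$\infty$. One obtains $\tree(\kappa)$ by stretching each bone to a path
of the prescribed length. The end of an infinite bone disappears in the
process; the other joints are called \emph{real}.

A \emph{side branch of level $d$} on $M$ is specified by a finite
non-empty tree $\fintree$ and, for each leaf $w$ of $\fintree$, a level
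$d$ tree $\tree_w$ on $M$ with non-empty values. Its value at $\kappa$
is $\fintree$ with $\Tr(\Zp) \times \tree_w(\kappa)$ attached to each $w$.

A tree \emph{of level $d+1$} on $M$ is specified by a level $0$ tree on
$M$ (the \emph{skeleton}), an integer $\rho \ge 1$ modulo which all
finite bone lengths are constant, and the following side branches of
level $d$.
\begin{itemize}
\item For each real joint, one on $M$. Its value at $\kappa$ is attached
to that joint.
\item For each bone, running from depth $\ell(\kappa)$ to depth
$\ell'(\kappa) \le \infty$, and each $\Xi \in \Gamma/\rho\Gamma$, one on
$\{(\kappa,\lambda) \in M \times \Xi \mid \ell(\kappa) < \lambda <
\ell'(\kappa)\}$. Its value at $(\kappa,\lambda)$ is attached to the node
of depth $\lambda$ on that bone.
\end{itemize}
A single tree is of level $d$ if it is isomorphic to the value of a level
$d$ tree on the one-point set $\Gamma^0$.
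\end{defn}

The empty tree and the one-node tree are of every level, and the latter
is also a side branch of every level. If one value of a level $d$ tree is
non-empty, then all are. Trees and side branches of level $d$ can be
pulled back along any linear map $\alpha\colon M' \to M$: compose the
lengths with $\alpha$, and inductively pull back the remaining data along
$\alpha$ or $\alpha \times \mathrm{id}$. In particular, they can be
restricted to definable subsets, and each value of a level $d$ tree is
of level $d$.

\subsection{Families of trees}

For the induction, we need trees indexed by an arbitrary definable set $S$.

\begin{defn}
A \emph{description} of a family of trees $(T_s)_{s \in S}$ consists of
finitely many trees $\tree_k$ on sets $M_k$ and definable relations
$R_k \subset S \times M_k$ such that the projections of the $R_k$ cover
$S$, and
\[
T_s \cong \tree_k(\kappa) \quad\text{whenever } (s,\kappa) \in R_k .
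\]
\end{defn}

The $\tree_k$ will be trees or side branches of a given level. In looking
for a description, we may cut $S$ into finitely many definable parts.
We may also \emph{add parameters}, that is, pull the family back along a
definable surjection $S' \to S$: the images of the relations found over
$S'$ give a description over $S$.

\subsection{Products and skeletons}

The first lemma produces the factors $\Tr(\Zp)$.

\begin{lem}\label{lem:product}
Let $X \subset \Qp^n$ be any set, $B$ a ball and $i \le n$. Put
$X^t := X \cap \pi_i^{-1}(t)$. Suppose that for each ball $B' \subset B$,
the trees $\Tr_{B'}(X^t)$ with $t \in \pi_i(B')$ are all isomorphic. Then
$\Tr_B(X) \cong \Tr(\Zp) \times \Tr_B(X^t)$ for every $t \in \pi_i(B)$.
\end{lem}

\begin{proof}
We may assume $B = \Zp^n$ and $i = 1$, and view $X^t$ as a subset of
$\Qp^{n-1}$. For each ball $D \subset \Zp$, choose $t_D \in D$ and put
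$T_D := \Tr(X^{t_D})$. By the hypothesis, a ball $D \times E \subset B$
meets $X$ if and only if $E \in T_D$.

Let $D$ have radius $\lambda$ and let $D'$ be a child of $D$. Again by
the hypothesis, $T_D$ and $T_{D'}$ have the same nodes at depth
$\lambda$, and isomorphic subtrees below each of them. So there is an
isomorphism $T_D \to T_{D'}$ which is the identity up to depth $\lambda$.
Composing these from the root downwards, we get isomorphisms
$\phi_D\colon T_{\Zp} \to T_D$ such that $\phi_{D'}$ and $\phi_D$ agree
up to depth $\lambda$. The map
\[
\Tr(\Zp) \times T_{\Zp} \to \Tr(X), \qquad (D,E) \mapsto D \times \phi_D(E)
\]
is then bijective on each layer and preserves parents.
\end{proof}

The second lemma shows that the linearity required of a level $d$ tree is
automatic. Let $(X_s)_{s \in S}$ be a definable family of subsets of
$\Zp^n$, and let $c_1, \dots, c_N$ ($N \ge 1$) be definable maps on $S$
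with $C_s := \{c_1(s), \dots, c_N(s)\} \subset X_s$. For
$\lambda \in \bbN$, let $\branch^j_{s,\lambda}$ be the subtree of
$\Tr(X_s)$ formed by the node $B(c_j(s),\lambda)$, its children which are
disjoint from $C_s$, and all descendants of those children. Thus
$\Tr(X_s)$ arises from $\Tr(C_s)$ by attaching one such tree to each node.

\begin{lem}\label{lem:assemble}
\begin{enumerate}
\item The family $(\Tr(C_s))_s$ has a description by trees of level $0$.
\item If for each $j$ the family $(\branch^j_{s,\lambda})_{s,\lambda}$
has a description by side branches of level $d$, then $(\Tr(X_s))_s$ has
a description by trees of level $d+1$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (2); for (1), omit everything concerning side branches. After
cutting $S$ and discarding repetitions, the points $c_j(s)$ are distinct
for every $s$. Let $R_{jk} \subset S \times \bbN \times M_{jk}$ be the
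relations of the given descriptions. Choose $\gamma\colon S \to \Gamma^m$
and sets $P_{jk}$ for them as in \eqref{eq:factor}, and include the
functions $v(c_i(s) - c_j(s))$, $i \ne j$, among the coordinates of
$\gamma$. Put $M := \gamma(S)$.

For each $j$ and each $(\kappa,\lambda) \in M \times \bbN$, there are $k$
and $\kappa'$ with $(\kappa,\lambda,\kappa') \in P_{jk}$. Take the least
such $k$ and then the least $\kappa'$, ordering tuples first by
$\sum_i |\kappa'_i|$ and then lexicographically. This choice is definable,
hence piecewise linear by (F2). Pulling back the given side branches, we
obtain a finite definable partition of $M \times \bbN$ and, on each part
$Q$, side branches $\branch^j_Q$ of level $d$ such that
\[
\branch^j_{s,\lambda} \cong \branch^j_Q(\gamma(s),\lambda)
\quad\text{whenever } (\gamma(s),\lambda) \in Q .
\]

By (F2), the parts $Q$ are defined by linear inequalities and by
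congruences modulo some $\rho$. We may cut $M$, and $S$ with it. Cutting
by the inequalities not involving $\lambda$ and by congruence classes
modulo a suitable integer, we arrange that the parts are defined by
conditions on $\lambda \bmod \rho$ and by comparisons of $\lambda$ with
finitely many linear functions $M \to \Gamma$. Add to these functions
the constant $0$ and the coordinates $v(c_i - c_j)$. Cutting $M$ again,
we make each of them constant modulo $\rho$, and the sign of the
difference of any two of them constant. Let
$0 = \ell_0 < \dots < \ell_q$ be the non-negative ones, and put
$\ell_{q+1} := \infty$. Then for $r \le q$ and
$\Xi \in \Gamma/\rho\Gamma$, each of the sets
\[
\{(\kappa,\ell_r(\kappa)) \mid \kappa \in M\}, \qquad
\{(\kappa,\lambda) \in M \times \Xi \mid
  \ell_r(\kappa) < \lambda < \ell_{r+1}(\kappa)\}
\]
lies in a single part $Q$.

Take the balls $B(c_j(s),\ell_r(\gamma(s)))$, $r \le q$, as the real
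joints of $\Tr(C_s)$. They include all its branch points, and which of
them coincide does not depend on $s$. Hence $\Tr(C_s)$ is isomorphic to
the value at $\gamma(s)$ of a level $0$ tree on $M$ with bone lengths
$\ell_{r+1} - \ell_r$. For each real joint and each bone, choose a $j$
such that it lies on the path to $c_j$. For a bone and a class $\Xi$, use
the restriction of the appropriate $\branch^j_Q$; for a joint, use its
pull-back along $\kappa \mapsto (\kappa,\ell_r(\kappa))$. This defines a
level $d+1$ tree on $M$ whose value at $\gamma(s)$ is isomorphic to
$\Tr(X_s)$.
\end{proof}

\section{The main proof}
\label{sect:proof}

\subsection{Idea of proof}

In view of Lemma~\ref{lem:assemble}, we want a finite set such that
Lemma~\ref{lem:product} applies to every ball which is small compared
with its distance from that set. By induction on the dimension, the
trees of the slices of $X$ around a point $z$ depend only on data in the
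value group. So it is enough to move one point $z$ at a time into a
neighboring slice, without changing these data and by no more than the
distance between the slices.

In an elementary extension, we do this by applying a field embedding
$\sigma$ for which every quotient $\sigma(x)/x$ is infinitely close to
$1$. By (F1), such an embedding preserves all the data at once. For
example, let $(x,y) \ne (0,0)$ be an infinitesimal point of the cusp
$y^2 = x^3$. Prescribing $\sigma(x) = (1+h)x$ forces
$\sigma(y) = (1+h)^{3/2}y$. Since $y$ is infinitely smaller than $x$, it
moves less than $x$ does, even when $p = 2$. We will see that the general
case looks just like this, once the origin is well chosen.

\subsection{Perturbations}
\label{subsect:pert}

Let $L \succ \Qp$, and put
\[
\cO := L^\circ[1/p], \qquad \mm := \{x \in L \mid v(x) \gg 0\} .
\]
Then $\cO$ is a valuation ring with maximal ideal $\mm$. Being a
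coarsening of $L^\circ$, it is henselian, and its residue field has
characteristic $0$. We write $|\cdot|$ for its valuation, in
multiplicative notation. By the \emph{critical points} of $f \in L[Y]$,
we mean the roots in $L$ of the non-zero polynomials among
$f, f', f'', \dots$ (so the roots of $f \ne 0$ itself are included).

\begin{lem}\label{lem:cancel}
Let $y, c \in L$ and $f = \sum_k a_k (Y-c)^k \in L[Y]$. If
$|y - c| \le |y - c'|$ for every critical point $c'$ of $f$, then
$|a_k (y-c)^k| \le |f(y)|$ for all $k$.
\end{lem}

\begin{proof}
Let $b$ be a largest one among the terms $a_k(y-c)^k$, and suppose
$|f(y)| < |b|$; in particular $y \ne c$. The polynomial
$g(T) := f(c + (y-c)T)/b$ lies in $\cO[T]$. Its reduction modulo $\mm$
is non-zero and vanishes at $1$, say to order $m \ge 1$. As the residue
characteristic is $0$, the reduction of $g^{(m-1)}$ has a simple root at
$1$, which lifts to a root $\tau \in 1 + \mm$. Now $c' := c + (y-c)\tau$
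is a critical point of $f$ with $|y - c'| < |y - c|$, a contradiction.
\end{proof}

Fix $\eta \ge 0$ in $\Gamma_L$, and consider the ideal
$I := \{x \in L \mid v(x) \gg \eta\} \subset \mm$ of $\cO$. Write
$x' \sim x$ if $x' \in x(1+I)$. This is an equivalence relation
compatible with products. An \emph{$\eta$-perturbation} of a subfield
$E \subset L$ is a field embedding $\sigma\colon E \to L$ with
$\sigma(x) \sim x$ for all $x \in E$. We write $f^\sigma$ for the result
of applying $\sigma$ to the coefficients of $f \in E[Y]$.

\begin{prop}\label{prop:extend}
Suppose that $L$ is $(\#E)^+$-saturated. Then every $\eta$-perturbation
$\sigma$ of $E$ extends to an $\eta$-perturbation of $E(z)$, for any
finite tuple $z$ in $L$.
\end{prop}

\begin{proof}
We start with an observation. Let $y \in L$, and let $F \subset E[Y]$ be
a finite set of polynomials all of whose critical points lie in $E$. Let
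$c$ be a closest one to $y$ among these critical points (or $c := 0$ if
there are none). Then for any $y' \in L$,
\begin{equation}\label{eq:transfer}
y' - \sigma(c) \sim y - c
\quad\Longrightarrow\quad
f^\sigma(y') \sim f(y) \text{ for all } f \in F .
\end{equation}
Indeed, write $f = \sum_k a_k(Y-c)^k$. The terms
$\sigma(a_k)(y' - \sigma(c))^k$ and $a_k(y-c)^k$ differ by an element of
$a_k(y-c)^k I$, and this is contained in $f(y)I$ by
Lemma~\ref{lem:cancel}.

\emph{Algebraic step.} Suppose that $L \setminus E$ contains elements
algebraic over $E$. Let $y$ be one of least degree $m$, with minimal
polynomial $P$. Every polynomial in $E[Y]$ of degree less than $m$ has
all its critical points in $E$. Let $F$ be a finite set of such
polynomials containing $P'$, and choose $c$ as above. Write
$P = \sum_k a_k(Y-c)^k$ and $b := (y-c)P'(y) \ne 0$.
Lemma~\ref{lem:cancel} for $P'$ gives $|a_k(y-c)^k| \le |b|$ for
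$k \ge 1$, since $|k| = 1$. The same follows for $k = 0$ from $P(y) = 0$.
Hence the polynomials
\[
g(T) := P(c + (y-c)T)/b, \qquad
\tilde g(T) := P^\sigma(\sigma(c) + (y-c)T)/b
\]
lie in $\cO[T]$ and are congruent modulo $I$. As $g(1) = 0$ and
$g'(1) = 1$, Hensel's lemma gives a root $\tau$ of $\tilde g$ in
$1 + \tilde g(1)\cO \subset 1 + I$. So $y' := \sigma(c) + (y-c)\tau$ is a
root of $P^\sigma$, and by \eqref{eq:transfer} it satisfies
$f^\sigma(y') \sim f(y)$ for all $f \in F$.

Since $P^\sigma$ has only finitely many roots, one of them satisfies this
for all $f$ of degree less than $m$: otherwise we could put a
counterexample for each root into $F$. Sending $y$ to this root extends
$\sigma$ to an $\eta$-perturbation of $E(y)$. By Zorn's lemma, $\sigma$
thus extends to an $\eta$-perturbation of the relative algebraic closure
of $E$ in $L$.

\emph{Transcendental step.} Suppose that $E$ is relatively algebraically
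closed in $L$, and let $y \in L \setminus E$. The conditions
$f^\sigma(y') \sim f(y)$, for $f \in E[Y]$, form a partial type in $y'$
over $\#E$ parameters, because $I$ is a countable intersection of balls.
By \eqref{eq:transfer}, any finitely many of them are satisfied by
$y' = \sigma(c) + y - c$ for a suitable $c \in E$. Sending $y$ to a
realization of this type extends $\sigma$ to an $\eta$-perturbation of
$E(y)$.

Neither step changes the cardinality of $E$, and alternating them we
reach a field containing $z$.
\end{proof}

\subsection{Moving points}

Fix a definable set $S$ and finitely many definable sets
$R \subset S \times \Zp^n \times \Gamma^r$ (where $r$ may vary). For
$s \in S$ and $z, z' \in \Zp^n$, write $z \equiv_s z'$ if each $R$ has
the same fiber over $(s,z)$ as over $(s,z')$.

\begin{defn}
A ball $B \subset \Zp^n$ is \emph{$s$-flat in direction $i$} if for all
$z \in B$ and $t \in \pi_i(B)$, there is a $z'$ with
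\[
z' \equiv_s z, \qquad z'_i = t, \qquad v(z' - z) \ge v(t - z_i) .
\]
It is \emph{$s$-flat} if this holds for some $i \le n$.
\end{defn}

This is a first order condition on $s$ and on the center and radius of
$B$, so it also makes sense in elementary extensions.

\begin{prop}\label{prop:flat}
There is an $N \ge 1$ such that every $s \in S$ has the following
property.
\begin{itemize}
\item[$(*)_N$] There are $c_1, \dots, c_N \in \Zp^n$ such that every ball
$B(a,\lambda) \subset \Zp^n$ with $\lambda \ge N + \max_j v(a - c_j)$ is
$s$-flat.
\end{itemize}
\end{prop}

\begin{proof}
Suppose not. The properties $(*)_N$ are first order and get weaker as $N$
grows. By compactness, there are $K \succ \Qp$ and $s \in S(K)$ for which
they all fail, and by (F4) we may take $K$ spherically complete. Let
$L \succ K$ be $(\#K)^+$-saturated. By saturation, there is a ball
$B = B(a,\lambda) \subset (L^\circ)^n$ which is not $s$-flat and
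satisfies
\[
\lambda \gg v(a - c) \quad\text{for all } c \in (K^\circ)^n .
\]
We obtain a contradiction by showing that $B$ is $s$-flat.

\emph{Choice of an origin and a direction.} Some $c \in (K^\circ)^n$
maximizes $v(a-c)$. Otherwise each $v(a-c)$ would equal $v(c'-c)$ for a
better approximation $c'$, and so would lie in $\Gamma_K$. The balls
$B(c,v(a-c))$ of $K^n$ would form a chain, and a common point of them
would be a maximizer after all.

Fix a maximizer $c$ and put $\mu := v(a-c)$. Then $\mu \notin \Gamma_K$.
Indeed, if $\mu = v(e)$ with $e \in K$, then $(a-c)/e$ is congruent
modulo $p$ to some $r \in \bbZ^n$, and $c + er$ is a better
approximation. Since $\Gamma_K \prec \Gamma_L$, no non-zero multiple of
$\mu$ lies in $\Gamma_K$ either. Choose $i$ with $v(a_i - c_i) = \mu$. We
claim that $B$ is $s$-flat in direction $i$.

\emph{Construction of $z'$.} Let $z \in B$ and $t \in \pi_i(B)$; we may
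assume $t \ne z_i$. Put
\[
u := z_i - c_i, \qquad h := (t - z_i)/u .
\]
As $\lambda \gg \mu$, we have $v(u) = v(z-c) = \mu$ and $v(h) \gg 0$.
Since $L^\circ = \Zp + \mm$, we can write
\[
z = c + u(b + w) \qquad\text{with } b \in \Zp^n \text{ and } v(w) \gg 0 .
\]
Put $\eta := \max\{0, v(h) - v(w)\}$ (so $\eta = 0$ if $w = 0$). Then
$v(h) \gg \eta$, so $h$ lies in the ideal $I$ of
Subsection~\ref{subsect:pert}.

For $f \in K[Y]$, the non-zero monomials of $f(u)$ have pairwise distinct
valuations, as these differ modulo $\Gamma_K$. Hence $u$ is
transcendental over $K$, and each monomial has valuation at least
$v(f(u))$, which gives $f((1+h)u) \sim f(u)$. So $u \mapsto (1+h)u$
defines an $\eta$-perturbation of $K(u)$ which is the identity on $K$.
Extend it to an $\eta$-perturbation $\sigma$ of $K(z)$ by
Proposition~\ref{prop:extend}, and put $z' := \sigma(z)$.

\emph{Verification.} We have $z'_i = c_i + (1+h)u = t$. Next,
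\[
z' - z = uh\,(b + \sigma(w)) + u\,(\sigma(w) - w) .
\]
Here $v(b + \sigma(w)) \ge 0$ and
$v(\sigma(w) - w) \ge \eta + v(w) \ge v(h)$, so
$v(z'-z) \ge v(uh) = v(t - z_i)$. Finally, every polynomial $f$ over $K$
in $n$ variables satisfies $f(z') = \sigma(f(z)) \in f(z)(1 + \mm)$. Thus
$f(z)$ and $f(z')$ either both vanish or have the same valuation and the
same $\ac_k$ for all $k$. By (F1), $z$ and $z'$ satisfy the same formulas
with parameters from $K \cup \Gamma_L$. In particular $z' \equiv_s z$.
\end{proof}

\subsection{Proof for definable sets}

Theorem~\ref{thm:main} is the case of the following statement in which
$S$ is a point.

\begin{thm}\label{thm:family}
If $(X_s)_{s \in S}$ is a definable family of subsets of $\Qp^n$ of
dimension at most $d$, then $(\Tr(X_s))_s$ has a description by trees of
level $d$.
\end{thm}

\begin{proof}
We use induction on $d$. Replacing $X_s$ by the closure of
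$X_s \cap \Zp^n$ and cutting $S$, we may assume that each $X_s$ is a
non-empty compact subset of $\Zp^n$. If $d = 0$, the sets $X_s$ are finite
of bounded size by (F3). Add an enumeration of $X_s$ to the parameters,
and apply Lemma~\ref{lem:assemble}~(1). From now on, let $d \ge 1$.

\emph{Step 1: the slices.} For $i \le n$, $z \in \Zp^n$ and
$\lambda \in \bbN$, put
\[
X^i_{s,z} := X_s \cap \pi_i^{-1}(z_i), \qquad
U^i_{s,z,\lambda} := \Tr_{B(z,\lambda)}(X^i_{s,z}) .
\]
Let $Z_i$ be the set of triples $(s,z,\lambda)$ with
$\dim X^i_{s,z} < d$; it is definable by (F3). For fixed $s$, this
condition excludes only finitely many values of $z_i$, since the Zariski
closure of $X_s$ has finitely many irreducible components. If
$v(u) = \lambda$, then $U^i_{s,z,\lambda}$ is isomorphic to the tree of
$u^{-1}(X^i_{s,z} - z)$. So, adding $u$ as a parameter and using
induction, we find a description of $(U^i_{s,z,\lambda})$ over $Z_i$ by
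level $d-1$ trees $\tree^i_k$ on sets $M^i_k$, with relations
$R^i_k \subset Z_i \times M^i_k$. We define $\equiv_s$ and flatness with
respect to all these relations. By the definition of a description,
\begin{equation}\label{eq:same}
z \equiv_s z',\ (s,z,\lambda) \in Z_i
\quad\Longrightarrow\quad
(s,z',\lambda) \in Z_i,\ U^i_{s,z,\lambda} \cong U^i_{s,z',\lambda} .
\end{equation}

\emph{Step 2: flat balls.} We claim that if $B = B(z,\lambda)$ is
$s$-flat in direction $i$, then
\begin{equation}\label{eq:flat}
(s,z,\lambda) \in Z_i \qquad\text{and}\qquad
\Tr_B(X_s) \cong \Tr(\Zp) \times U^i_{s,z,\lambda} .
\end{equation}
By flatness, every $y \in B$ is $\equiv_s$-equivalent to a point whose
$i$-th coordinate is not one of the excluded values. So by
\eqref{eq:same}, $(s,y,\nu) \in Z_i$ for all $y \in B$ and
$\nu \in \bbN$. Now let $B' \subset B$ be a ball of radius $\nu$, and let
$t, t' \in \pi_i(B')$. Choose $y \in B'$ with $y_i = t$. Flatness gives
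$y' \equiv_s y$ with $y'_i = t'$ and $v(y'-y) \ge \nu$, so that
$B(y,\nu) = B' = B(y',\nu)$. By \eqref{eq:same}, the slices at $t$ and at
$t'$ have isomorphic trees on $B'$. Lemma~\ref{lem:product} proves the
claim.

\emph{Step 3: the skeleton.} Take $N$ and, for each $s$, points
$c_1, \dots, c_N$ as in Proposition~\ref{prop:flat}. Replacing $c_j$ by a
nearest point of $X_s$ does not decrease $v(x - c_j)$ for any
$x \in X_s$. Hence there are $c_1, \dots, c_N \in X_s$ such that
\begin{equation}\label{eq:far}
B(x,\nu) \text{ is $s$-flat whenever } x \in X_s \text{ and }
\nu \ge N + \max_j v(x - c_j) .
\end{equation}
This is a definable condition on $(s,c_1,\dots,c_N)$. Adding such tuples
to the parameters, we may assume that the $c_j$ are definable functions
of $s$. By Lemma~\ref{lem:assemble}~(2), it remains to describe
$(\branch^j_{s,\lambda})_{s,\lambda}$, for fixed $j$, by side branches of
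level $d-1$.

\emph{Step 4: the side branches.} Add a parameter $u$ with
$v(u) = \lambda$. The ball $B(c_j(s),\lambda)$ is the disjoint union of
the balls
\[
B_a := B(z_a,\lambda + N), \qquad z_a := c_j(s) + ua, \qquad
a \in \{0, \dots, p^N - 1\}^n .
\]
Let $A$ be the set of those $a$ for which $B_a$ is a node of
$\branch^j_{s,\lambda}$. For $a \in A$, the ball $B_a$ contains a point
$x \in X_s$, and $B(x,\lambda+1)$ is disjoint from $C_s$. So $B_a$ is
$s$-flat by \eqref{eq:far}. Cut the set of pairs $(s,u)$ into finitely
many non-empty definable parts, on each of which $A$ is constant and,
for every $a \in A$, there are fixed $i(a)$ and $k(a)$ such that $B_a$ is
$s$-flat in direction $i(a)$ and $(s,z_a,\lambda+N)$ lies in the
projection of $R^{i(a)}_{k(a)}$. This is possible by the first half of
\eqref{eq:flat}.

Consider one part. If $A = \emptyset$, then $\branch^j_{s,\lambda}$ is a
single node. Otherwise, its nodes of depth at most $N$ form a copy of a
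fixed finite tree $\fintree$, namely the tree of residues of $A$ modulo
$1, p, \dots, p^N$, whose set of leaves is $A$. Relate $(s,u)$ to those
tuples $(\kappa_a)_a \in M := \prod_{a \in A} M^{i(a)}_{k(a)}$ for which
\[
(s,z_a,\lambda+N,\kappa_a) \in R^{i(a)}_{k(a)} \quad\text{for all } a \in A .
\]
This relation is definable, and every $(s,u)$ in our part is related to
some tuple. For any such tuple, \eqref{eq:flat} shows that the non-empty
subtree below the leaf $a$ is isomorphic to
$\Tr(\Zp) \times \tree^{i(a)}_{k(a)}(\kappa_a)$. So $\fintree$, together
with the pull-backs of the trees $\tree^{i(a)}_{k(a)}$ to $M$, is a side
branch of level $d-1$ which describes $\branch^j_{s,\lambda}$ on this
part.
\end{proof}

\subsection{Proof for schemes}

\begin{proof}[Proof of Corollary~\ref{cor:scheme}]
For each of the finitely many $\xi \in V(\mathbb{F}_p)$, choose an affine
open neighborhood $V_\xi$ and a closed embedding of it into
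$\mathbb{A}^n$. A point of $V$ over $\Zp$ or over $\bbZ/p^\lambda\bbZ$
($\lambda \ge 1$) which reduces to $\xi$ factors through $V_\xi$, because
these rings are local. So the part of $\Tr(V)$ lying over $\xi$ is
$\Tr_{B_\xi}(V_\xi(\Zp))$, where $B_\xi \subset \Zp^n$ is the ball of
radius $1$ given by $\xi$. Taking one large $n$ for all $\xi$ and
translating the embeddings, we make the balls $B_\xi$ distinct. Then
$\Tr(V) \cong \Tr(X)$ for the definable set
$X := \bigcup_\xi (V_\xi(\Zp) \cap B_\xi)$. As $\dim X \le \dim V$,
Theorem~\ref{thm:main} gives the first assertion.

For the second, we argue as in \cite[Subsection~3.2]{Hal:trees}. Now $X$
is a compact analytic submanifold of $\Qp^n$. Let $x \in X$. After
applying an element of $\mathrm{GL}_n(\Zp)$, which is an isometry, the
tangent space at $x$ is $\Qp^e \times \{0\}$ for some $e \le \dim V$. By
the implicit function theorem, in a small ball $B = B_1 \times B_2$
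around $x$ the set $X$ is the graph of an analytic map
$g\colon B_1 \to B_2$ with $v(g(y) - g(y')) \ge v(y - y')$. The
projection $X \cap B \to B_1$ is then a bijective isometry, so
$\Tr_B(X) \cong \Tr(\Zp^e)$. Finitely many disjoint balls of this kind
cover $X$; they are the leaves of the required finite tree.
\end{proof}

\section{Possible generalizations}
\label{sect:open}

The proof gives no explicit bound for the number $N$ in
Proposition~\ref{prop:flat}, and Lemma~\ref{lem:product} makes infinitely
many choices. In particular, we do not obtain definable trivializations
as in \cite{Hal:whit}; they are not needed to determine the tree.

Two extensions seem worth trying. For subanalytic sets, one would need a
version of Proposition~\ref{prop:extend} in which the perturbations
commute with restricted analytic functions. And since
Proposition~\ref{prop:flat} applies to arbitrary definable data in the
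value group, it may be useful for the skeletal cell decompositions
proposed in \cite[Section~7]{Hal:trees}. We prove neither here.

\end{document}
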